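# Beyond Superimposed Codes: Subquadratic Deterministic Local Broadcast in Uncoordinated Beeping Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In local broadcast, every node of an unknown network of maximum degree $\Delta$ delivers its identifier and an $M$-bit message to all its neighbors. Previous deterministic solutions in the beeping model take time at least quadratic in $\Delta$. The fastest ones transmit according to superimposed codes, for which quadratic length is essentially unavoidable.

We break this barrier, even when an adversary wakes the nodes at arbitrary times and there is no global clock. Our deterministic algorithm takes $\tilde O(\Delta^{3/2}\sqrt M+\Delta M)$ rounds, against the previous $\tilde O(\Delta^2M)$. It learns all neighborhoods in $\tilde O(\Delta^{3/2})$ rounds, and it is optimal up to polylogarithmic factors for $M\ge\Delta$.

When the nodes start together, we determine two deterministic complexities up to polylogarithmic factors. Local broadcast takes $\tilde\Theta(\Delta M)$ rounds, and maximal independent set takes $\tilde\Theta(\Delta)$ rounds for $\Delta\le\sqrt n$. The lower bound for the latter problem separates deterministic from randomized beeping exponentially.

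## 1 Introduction

In the *beeping model* of Cornejo and Kuhn [6], a node either beeps or listens in each round. A listener learns only whether some neighbor is beeping. Even discovering one's neighbors is therefore a decoding problem, since what a node hears is the Boolean sum of what they send.

*Superimposed codes* [14] are the standard deterministic tool for this problem. Dufoulon, Burman and Beauquier [10] adapted them to *uncoordinated* networks, where wake-up times are adversarial, and solved local broadcast in $O(\Delta^4M)$ rounds. De Marco and Kowalski [9] introduced ultra-resilient superimposed codes and reduced the time to $O(\Delta^2\log n\,(M+\log n))$.

Better codes cannot improve the exponent of $\Delta$. Suppose the beeps of a node do not depend on what it hears. Then different sets of leaves of a star must produce different Boolean sums. For $n\ge\Delta^2$, this forces $\Omega(\Delta^2\log_\Delta n)$ rounds [11, 12]. Randomized algorithms need only $\tilde O(\Delta M)$ rounds [7, 15]. This leaves the question of whether the quadratic cost belongs to determinism or only to the method. We show that it belongs to the method.

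### 1.1 Our contributions and comparison with previous works

#### 1.1.1 Uncoordinated networks

Our main result, Theorem 1 in Section 5, is the following.

> *There is a deterministic algorithm for local broadcast in uncoordinated beeping networks that finishes $\tilde O(\Delta^{3/2}\sqrt M+\Delta M)$ rounds after the last wake-up. No node ever outputs a false neighbor or a false message.*

**Comparative efficiency.** The table compares our bounds with the best deterministic bounds known to us.

| Setting | Problem | Previous | This work | Lower bound |
|---|---|---|---|---|
| uncoordinated | neighborhood learning | $O(\Delta^2\log^2n)$ [9] | $\tilde O(\Delta^{3/2})$ | $\Omega(\Delta\log\frac n\Delta)$ |
| uncoordinated | local broadcast | $\tilde O(\Delta^2M)$ [9] | $\tilde O(\Delta^{3/2}\sqrt M+\Delta M)$ | $\Omega(\Delta M)$ |
| common start | local broadcast | $\tilde O(\Delta^2M)$ [13] | $\tilde O(\Delta M)$ | $\Omega(\Delta M)$ |
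| common start | maximal independent set | $\tilde O(\Delta^2)$ [13] | $\tilde O(\Delta)$ | $\Omega(\min\{\Delta,\sqrt n\})$, new |

The first three lower bounds follow from counting the bits heard by the center of a star.

Three limitations should be noted.

- The polylogarithmic factors are large and not optimized.
- Our codes are obtained by the probabilistic method. They depend only on $n,\Delta,M$ and are fixed in advance.
- We count time from the last wake-up, which is the standard measure [9, 10]. The algorithm of [9] also serves each edge soon after its two endpoints are awake. We do not claim this stronger property.

**Technical novelty.** Adaptivity is hard to use without a clock. Rounds cannot be divided among subroutines. Moreover, a node that moves its beeps to new rounds may destroy the links through which it was told to move them.

We avoid this circularity by fixing, once and for all, a sparse set of rounds in which each node *may* beep. A node adapts only by *omitting* beeps, which never creates interference for another node. The underlying code is too short to be superimposed, so each node misses about $\sqrt\Delta$ neighbors. However, it can list everyone it might be missing and can afford to transmit the list. The nodes use these lists to certify two-way links, form clusters, and agree on short periods of silence. Silence reveals further links. A counting argument shows that logarithmically many repetitions suffice.

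Several ingredients come from earlier work.

- The isolation property and self-verifying identifier blocks are from [9].
- Short codes that return a superset of the senders underlie two-stage group testing [8].
- The clustering is that of Rozhoň and Ghaffari [17].
- Choosing seeds by conditional expectations inside clusters follows [5, 17].
- Repeatedly sending a whole transcript is the method of Awerbuch and Varghese [2].
- The counting argument resembles the peeling of Barenboim and Elkin [3].

#### 1.1.2 Networks with a common start

For a maximal independent set (MIS), randomized beeping algorithms run in polylogarithmic time [1]. The deterministic bound was lowered from $\tilde O(\Delta^3)$ [4] to $\tilde O(\Delta^2)$ [13]. In Section 6 we prove the following.

> *With a common start, the deterministic complexity of local broadcast is $\tilde\Theta(\Delta M)$, and that of MIS is $\tilde\Theta(\Delta)$ for all $\Delta\le\sqrt n$.*

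The polynomial MIS lower bound of [1] concerns adversarial wake-ups with no knowledge of the network size. Ours holds with known parameters and simultaneous wake-ups.

## 2 Formal definitions and notation

The network is an undirected graph $G$ on a node set $V$, with maximum degree at most $\Delta\le n$. Nodes have distinct identifiers from $[n]=\{1,\dots,n\}$, where $n\ge2$, and we identify a node with its identifier. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods in $G$. A subscript indicates another graph.

Node $v$ knows its identifier, its $M$-bit message $m_v$, and the parameters $n$, $\Delta$ and $M\ge1$. It wakes up at a round $t_v$ chosen by an adversary. Before then it neither beeps nor listens, and afterwards it can count its own rounds. In each round, an awake node $v$ *records* 1 if some node of $N[v]$ beeps, and 0 otherwise. There is a *common start* if all $t_v$ are equal.

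**Definition 1 (Local broadcast).** Each node $v$ outputs pairs over time, subject to two conditions.

- **Safety:** every pair it outputs is $(u,m_u)$ for some $u\in N(v)$.
- **Inclusion:** it eventually outputs all these pairs.

The time is the number of rounds from $t^*=\max_vt_v$ until all nodes have output all their pairs. *Neighborhood learning* is the same problem without messages.

Put $\ell=\lceil\log_2(n+M)\rceil$. "Polylogarithmic" means $\ell^{O(1)}$, and $\tilde O$ and $\tilde\Theta$ hide such factors. The *Manchester encoding* of a string replaces 0 by 01 and 1 by 10. The Boolean sum of different encodings of equal length is never an encoding.

## 3 The codes

Let $c$ be a large constant and let $M_0=\min\{M,\Delta\}$. Let $w$ and $g$ be the least powers of two with $w\ge\ell^c\sqrt{\Delta M_0}$ and $g\ge2M_0$. Set

$$Q=64(\Delta+w),\qquad P=wQ,\qquad \lambda=32\lceil\log_2(nP)\rceil,\qquad f=\lceil\lambda(\Delta+1)/w\rceil .$$

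Then $P=\tilde O(\Delta^{3/2}\sqrt{M_0})$ and $\lambda=O(c\ell)$. Also $f/w\le\ell^{-c}+2\lambda\ell^{-2c}$. For $c$ large enough, we therefore have

$$f\lambda\le w/40,\qquad 8\lambda(\Delta+1)g\le w^2,\qquad 2g\le w. \tag{1}$$

For the same reason, we may assume that $f\cdot(c\ell)^{O(1)}\le w/2$, where the exponent is an absolute constant determined in Section 5.3.

### 3.1 Channels

Round $t$ belongs to *channel* $t\bmod P$. Each identifier $x$ is assigned distinct residues $a_x(0),\dots,a_x(w-1)\in\{0,\dots,P-1\}$.

A *word* is a pair $\gamma=(x,s)\in[n]\times\mathbb Z_P$. Its channel of *index* $i$ is $a_x(i)+s$, and $S_\gamma$ denotes the set of its $w$ channels. We regard node $v$ as the word $(v,t_v\bmod P)$. **A node beeps only on its own channels.**

A node knows channel numbers only relative to its own wake-up time. This suffices, because all definitions below are invariant under time shifts.

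**Lemma 1.** *The residues can be chosen so that the following hold.*

*(a) Any two different words share at most $\lambda$ channels.*

*(b) Let $R$ be a set of at most $\Delta+1$ words with distinct identifiers. Then at most $\lambda|R|/w$ words $\gamma$ have $w/4$ or more of their channels covered by the words of $R\setminus\{\gamma\}$.*

In (b), $\gamma$ ranges over all words, whether in $R$ or not. The proof is in Appendix A.

### 3.2 Packets

A *body* is the string 1110 followed by the Manchester encoding of a payload of fixed length. A *packet* is a body with 000 added at both ends. Let $b$ be the packet length, which will be $O(\ell)$.

Each node divides its time into *ticks* of $bP$ rounds, starting at its wake-up. A tick contains $b$ rounds of every channel. In each tick, on each of its channels, the node sends either one whole packet or nothing.

Node $v$ *receives* a packet if it records that string in $b$ consecutive rounds of some channel. A packet sent by a neighbor is clearly received if no other node of $N[v]$ beeps on that channel during that tick.

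**Lemma 2.** *Every packet received by $v$ was sent by a node of $N[v]$, in exactly the rounds in which it was received.*

*Proof.* Let $\pi$ be the received packet. Consider any body sent on that channel by a node of $N[v]$ that overlaps the body of $\pi$ in time.

It cannot start earlier than the body of $\pi$. It begins with 1 and does not contain 000, so it would put a 1 among the leading zeros of $\pi$. It cannot start later either. Its initial 111 would then lie inside $\pi$, and $\pi$ contains 111 only at the start of its body.

So all such bodies are aligned, and the body of $\pi$ is their Boolean sum. There is at least one of them, and by the Manchester property they are all equal. ∎

### 3.3 Timetables

Let $W=2bP$, so that any $W$ consecutive rounds contain a whole tick of each awake node. We use $n\ell^{O(1)}$ *labels*. Each label $\sigma$ is assigned a set $D_\sigma\subseteq\mathbb Z_\mu$, for an integer $\mu$ given by the next lemma.

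A *timetable* is a pair $(\sigma,\theta)$, where $\theta$ is a round. Its *windows* are the intervals

$$[\theta+jW,\ \theta+(j+1)W)\qquad\text{with } j\bmod\mu\in D_\sigma .$$

Put $\Lambda=2\mu W$. Only $\theta\bmod\Lambda$ matters.

**Lemma 3.** *For any polylogarithmic $k$, there are a polylogarithmic $\mu$ and sets $D_\sigma$ with the following property. Take a timetable and at most $k$ others, all with distinct labels. Then every interval of $\Lambda$ rounds contains a window of the first that is disjoint from all windows of the others.*

This is the isolation property of [9], used here for only polylogarithmically many codewords. Appendix A gives a short proof.

## 4 Clusters and seeds

**Definition 2 (Cover).** A *cover* of a graph $H$ is a partition of its nodes into *cores*, each given one of $\ell$ colors, such that cores of the same color are at distance at least 3. Each core has a unique name and a rooted tree in $H$ of polylogarithmic depth that contains it. Each node lies in polylogarithmically many trees.

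The *cluster* of a core is its closed neighborhood in $H$. The *home cluster* of $v$ is the cluster of the core that contains $v$.

Thus clusters of one color are disjoint, and the home cluster of $v$ contains $N_H[v]$.

We compute covers using two operations.

- **Attach$(Y,Z)$**, for disjoint node sets $Y,Z$. Every node of $Y$ with a neighbor in $Z$ gets one such neighbor as its parent.
- **Exchange**, for an earlier call of Attach. Every child sends a polylogarithmic message to its parent, and every parent sends one such message to all its children.

**Lemma 4.** *A cover can be computed deterministically with polylogarithmically many operations.*

*Suppose also that each node has polynomially many* tasks*, and knows for each task which* seeds *in $\{0,1\}^{O(\ell)}$* serve *it. Suppose each task is served by at least half of all seeds. Then polylogarithmically many further operations give all members of each cluster a common list of $O(\ell)$ seeds, such that every task of every node in its core is served by a seed on the list.*

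The construction is that of [17], arranged so that it uses only these two operations. See Appendix B.

Our seeds describe pairwise independent uniform hash functions on $[n]$, with range size a power of two. We take the leading bits of $x\mapsto\alpha x+\beta$ over a sufficiently large field of characteristic two.

## 5 Local broadcast in uncoordinated beeping networks

### 5.1 Main idea and intuitions

From the channels it finds busy, a node obtains a list of candidates that includes all its neighbors. All but $f$ candidates are real neighbors that it hears well, even if everybody transmits. Hearing is not symmetric, however. A node may be unheard by *all* its neighbors, and then it cannot ask them for anything.

Such nodes are a minority. Call a node *finished* if it has two-way links with all but $5f$ of its candidates. Finished nodes keep quiet during the windows of their clusters. In those windows a finished receiver suffers almost no interference except from unfinished nodes. Every remaining failure can then be charged to an unfinished node, and half of those nodes finish.

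Once all nodes have finished, each cluster thins out the transmissions of its members by hashing. This exposes the remaining neighbors.

Section 5.2 defines the intended values of this computation as functions of $G$ and the wake-up times. Section 5.3 shows that the nodes reach those values.

### 5.2 The intended computation

Let $B_v=\bigcup_{u\in N[v]}S_u$. The *candidates* of $v$ are the words in

$$L_v=\{\gamma: S_\gamma\subseteq B_v\}\supseteq N[v].$$

We define node sets $V=X_1\supseteq X_2\supseteq\cdots$ and spanning subgraphs $H_0\subseteq H_1\subseteq\cdots$ of $G$. The graph $H_0$ has no edges, and $X_i$ is the set of nodes that are unfinished at level $i$.

For each *level* $i=1,\dots,\ell$, define the following.

1. Let $K_v^i=L_v\setminus\big(N_{H_{i-1}}[v]\setminus X_i\big)$. These are the candidates that $v$ cannot silence.
2. Let $F_v^i$ be the set of words of $K_v^i$ that have more than $w/2$ channels covered by other words of $K_v^i$.
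3. Call $u\to v$ an *$i$-link* if $u\in N(v)\cap X_i$ and $u\notin F_v^i$.
4. Obtain $H_i$ from $H_{i-1}$ by adding every edge $uv$ such that $u\to v$ is an $i$-link and $v\to u$ is a 1-link.
5. Let $U_v^i=L_v\setminus N_{H_i}[v]$ and $X_{i+1}=\{v\in X_i:|U_v^i|>5f\}$.

Every edge of $H_i$ has a link of level at most $i$ in each direction. The sets $U_v^i$ shrink as $i$ grows, so $|U_v^{i-1}|\le5f$ whenever $v\notin X_i$.

**Lemma 5.** *For all $v$ and $i$, we have $L_v\setminus N[v]\subseteq F_v^1$, $F_v^i\subseteq F_v^1$ and $|F_v^1|\le f$. If $v\notin X_i$, then*

$$|F_v^i|\le\lambda\,|N(v)\cap X_i|/w .$$

*Proof.* We have $K_v^1=L_v\supseteq K_v^i$, which gives $F_v^i\subseteq F_v^1$.

A word of $L_v\setminus N[v]$ is entirely covered by $N[v]$. Hence it belongs to $F_v^1$, and by Lemma 1(b) there are at most $f$ such words. By Lemma 1(a), they cover at most $f\lambda\le w/4$ channels of any other word. So each $\gamma\in F_v^1$ has at least $w/4$ channels covered by $N[v]\setminus\{\gamma\}$. Lemma 1(b) now gives $|F_v^1|\le f$.

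Let $v\notin X_i$ and $R=N(v)\cap X_i$. Then $K_v^i\subseteq R\cup U_v^{i-1}$. The words of $U_v^{i-1}$ other than a given word $\gamma$ cover at most $5f\lambda\le w/4$ channels of $\gamma$. So each $\gamma\in F_v^i$ has at least $w/4$ channels covered by $R\setminus\{\gamma\}$, and Lemma 1(b) applies. ∎

The last bound has no additive term. A finished node with few unfinished neighbors misses none of them, which is what makes the following count work.

**Lemma 6 (Halving).** *For every $i$, $|X_{i+1}|\le|X_i|/2$. Hence $X_{\ell+1}=\emptyset$.*

*Proof.* By Lemma 5,

$$\sum_v|F_v^i|\ \le\ f|X_i|+\frac\lambda w\sum_{v\notin X_i}|N(v)\cap X_i|\ \le\ f|X_i|+\frac{\lambda\Delta}{w}|X_i|\ \le\ 2f|X_i| .$$

So at least half of the nodes $u\in X_i$ belong to $F_v^i$ for at most $4f$ nodes $v$. Fix such a node $u$.

A word of $U_u^i\setminus F_u^1$ is a real neighbor $v$ for which $v\to u$ is a 1-link. Since $uv\notin H_i$, the pair $u\to v$ is not an $i$-link, so $u\in F_v^i$. Hence $|U_u^i|\le f+4f$, and $u\notin X_{i+1}$.

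The last claim follows from $n<2^\ell$. ∎

Write $H=H_\ell$ and $U_v=U_v^\ell$. Then $|U_v|\le5f$ for every $v$.

**The remaining neighbors.** Split the indices $0,\dots,w-1$ into $w/g$ blocks of size $g$. Let $h$ be a pairwise independent hash function from identifiers to blocks. The *$h$-block* of a word $(x,s)$ consists of its $g$ channels with indices in block $h(x)$.

The tasks of $v$ are the words $\gamma\in U_v$ whose identifier does not occur in $N_H[v]$. They include every neighbor of $v$ outside $N_H(v)$.

Call a channel in the $h$-block of $\gamma$ *spoiled* if it belongs to another word of $U_v$, or to the $h$-block of a node of $N_H[v]$. The seed $h$ serves $\gamma$ if at most $g/2$ of these channels are spoiled.

**Lemma 7.** *Every task is served by at least half of the seeds.*

*Proof.* By Lemma 1(a), pairwise independence and (1), the expected number of spoiled channels is at most

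$$5f\lambda\cdot\frac gw+(\Delta+1)\lambda\Big(\frac gw\Big)^2\ \le\ \frac g8+\frac g8 .$$

Apply Markov's inequality. ∎

**Timetables held by the nodes.** Each timetable held by a node *allows* a subset of that node's channels. There are two kinds. In both, $\theta$ is the wake-up time of the root of the cluster concerned.

- For each level $i\ge2$, take a cover of $H_{i-1}$. Every member of a cluster $C$ that is not in $X_i$ holds the timetable with label $(i,C)$. It allows no channel.
- Take a cover of $H$, with seed lists for the tasks above. For the $j$-th seed $h$ of a cluster $C$, every member of $C$ holds the timetable with label $(\mathrm{final},C,j)$. It allows that member's $h$-block.

A node holds at most $k=O(\ell^2)$ timetables, and we use this $k$ in Lemma 3. One further label is kept spare and is never held.

### 5.3 The algorithm

We divide the intended computation into polylogarithmically many *stages*. In each stage, a node computes a value and may *publish* part of it. It uses only its own earlier values and values published earlier by its neighbors.

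In stage 0, node $v$ computes $L_v$ from $B_v$. Level $i$ then consists of three steps.

**(A)** If $i\ge2$, the nodes compute a cover of $H_{i-1}$ and the timetables of level $i$. They also tell their $H_{i-1}$-neighbors whether they belong to $X_i$.

Each operation of Lemma 4 takes $O(1)$ stages that use only edges of $H_{i-1}$. For Attach, the nodes of $Z$ announce themselves and each child picks a parent. For Exchange, a child publishes its message together with its parent's identifier. The root's wake-up time modulo $\Lambda$ is passed down the tree and then one more hop. This is possible because, as explained below, a node knows the clock offset of every neighbor it hears.

**(B)** Node $v$ computes $K_v^i$ and $F_v^i$. It publishes $F_v^i$ and whether $v\in X_i$.

**(C)** For every neighbor $u$ whose published values it has, $v$ tests the condition in item 4 in both orientations. It then decides whether it belongs to $X_{i+1}$.

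The test in (C) needs only $F^1$, $F^i$ and membership in $X_i$ at the two nodes, together with their clock offset. If the condition holds in either orientation, then $u\to v$ is a 1-link or an $i$-link. So (C) gives the intended result provided that $v$ hears over these links, no matter which other neighbors it also hears.

After level $\ell$, further stages compute the cover of $H$, the seeds and the final timetables.

The *control message* of a node is the concatenation of everything it publishes, with a fixed field for each stage. By Lemma 5 it has $f\cdot(c\ell)^{O(1)}\le w/2$ bits. If a stage is evaluated on inconsistent inputs and its result is undefined or does not fit its format, a default value is used. In particular, a node always holds at most $k$ timetables. They have distinct labels, and each label has the level or kind of the stage that produced it.

Each node divides its time into *epochs* of $\Lambda$ rounds, starting at its wake-up. It also cuts its input message into $\lceil M/M_0\rceil$ *pieces* of at most $M_0$ bits.

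> **Algorithm 1** (node $v$, after its wake-up)
>
> *At the start of each epoch:*
> 1. For each sender, keep the latest control message decoded from a tick lying within the last $2\Lambda$ rounds. Discard all others.
> 2. Evaluate all stages in order. Use the kept messages, and take $B_v$ to be the set of channels on which $v$ has ever recorded 1. This fixes the control message and the timetables for the epoch.
> 3. Encode the control message, and the next piece in cyclic order, by Reed–Solomon codes of length $w$ over $\mathbb F_w$. Their dimensions are $w/2$ and $g/2$, respectively.
>
> *In each tick:*
>
> 4. Send a packet on each own channel that is allowed by every held timetable with a window meeting this tick. The packet on the channel of index $j$ contains $v$, $j$, the number of the tick within the epoch, the piece number, and the $j$-th symbols of the two encodings.
>
> *At all times:*
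>
> 5. Decode a control message from any $w/2$ packets of one tick of one sender.
> 6. Output $(u,m_u)$ once $g/2$ distinct symbols of every piece of a node $u\ne v$ have been received.

The contents and reception time of a packet from $u$ determine the start of its tick and of its epoch. Hence they determine $t_u-t_v$ modulo $\Lambda$, and so also modulo $P$.

Apply Lemma 3 with the spare label as the first timetable. It shows that **in every epoch, a node has a tick in which it sends on all its channels**, whatever its state.

### 5.4 Correctness and complexity

**Lemma 8 (Links).** *Let $u\to v$ be an $i$-link and let $T\ge t^*$. If $i\ge2$, assume that from time $T$ on, all nodes hold the intended timetables of level $i$. Then every epoch of $u$ that starts at or after $T$ contains a tick from which $v$ receives at least $w/2$ packets of $u$.*

No assumption is made about the other timetables.

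*Proof.* At least $w/2$ channels of $u$ belong to no other word of $K_v^i$. It therefore suffices to find a tick of $u$ in which $u$ sends on all its channels, while every node of $N[v]$ that beeps is in $K_v^i$.

For $i=1$ we have $N[v]\subseteq K_v^1$, so any tick in which $u$ sends on all its channels will do.

For $i\ge2$, let $C$ be the home cluster of $v$ in the cover of $H_{i-1}$. Since $u\in X_i$, it holds no timetable of level $i$. By Lemma 3, its epoch contains a window of timetable $(i,C)$ that is disjoint from all windows of the timetables it holds. This window contains a whole tick of $u$, and in that tick $u$ sends on all its channels.

The nodes of $N_{H_{i-1}}[v]\setminus X_i$ belong to $C$, so they are silent throughout the window. All other nodes of $N[v]$ are in $K_v^i$. ∎

**Lemma 9 (Stabilization).** *From time $t^*+3(q+1)\Lambda$ on, every node holds the intended values of stages $0,\dots,q$.*

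*Proof.* Nodes beep only on their own channels, and they use all of them in every epoch. So by time $t^*+2\Lambda$, the set of channels on which $v$ has recorded 1 equals $B_v$, and it never changes again. Every node starts a new epoch within the next $\Lambda$ rounds. This proves the case $q=0$.

Now suppose that all stages before $q$ are correct from time $T$ on. Consider an epoch of $v$ that starts at or after $T+2\Lambda$. Every control message kept in line 1 was sent at or after $T$, so its fields before stage $q$ are correct.

Stage $q$ needs messages only over links of level 1, or over links whose timetables are produced by earlier stages. The last $2\Lambda$ rounds contain a whole epoch of every neighbor, so by Lemma 8 all needed messages are present. Additional messages do not change the result. Steps (A) and the final stages read only the messages of neighbors in the subgraph being covered, and step (C) was discussed above.

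Thus $v$ computes stage $q$ correctly. Every node starts such an epoch before time $T+3\Lambda$. ∎

**Theorem 1.** *Algorithm 1 solves local broadcast deterministically in uncoordinated beeping networks in $\tilde O(\Delta^{3/2}\sqrt M+\Delta M)$ rounds. In particular, it solves neighborhood learning in $\tilde O(\Delta^{3/2})$ rounds.*

*Proof.* *Safety.* By Lemma 2, every received packet is genuine, at all times. Any $g/2$ distinct symbols determine a piece.

*Inclusion.* By Lemma 9, all values are the intended ones from some time $T=t^*+\tilde O(\Lambda)$ on. Fix $u\in N(v)$ and an epoch of $u$ that starts at or after $T$. We show that $v$ receives at least $g/2$ packets from one tick of this epoch.

If $uv\in H$, this follows from Lemma 8, since $w\ge g$.

Otherwise $u$ is a task of $v$. By Lemmas 4 and 7, it is served by a seed $h$ of the home cluster $C$ of $v$ in the cover of $H$. Let $\sigma$ be the label of the corresponding timetable.

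By Lemma 3, the epoch contains a window of this timetable that is disjoint from the windows of all timetables of $u$ with other labels. In a tick of $u$ inside this window, $u$ sends on its whole $h$-block, whether or not it belongs to $C$.

During the window, the nodes of $N_H[v]\subseteq C$ beep only on their $h$-blocks. All other neighbors of $v$ are words of $U_v$. So $v$ receives the packets of $u$ on all unspoiled channels of its $h$-block, and there are at least $g/2$ of them.

*Time.* After $T$, each epoch delivers one piece across every edge. The total time is therefore

$$\tilde O(\Lambda)\cdot\lceil M/M_0\rceil,\qquad\text{where }\Lambda=\tilde O(P)=\tilde O(\Delta^{3/2}\sqrt{M_0}).$$

This is $\tilde O(\Delta^{3/2}\sqrt M)$ for $M\le\Delta$ and $\tilde O(\Delta M)$ for $M>\Delta$. For neighborhood learning, take $M=1$. ∎

## 6 Tight bounds for a common start

### 6.1 Upper bounds

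With a common clock, Lemma 4 can be run on $G$ itself, before any node knows its neighbors.

A family of sets *isolates* $x\in S$ if one of its members meets $S$ exactly in $x$. For $1\le r\le s\le n$, there is a family of $O(\frac{s^2}{s-r+1}\log n)$ subsets of $[n]$ that isolates at least $r$ elements of every $s$-set [8].

Take the union of these families over all powers of two $s\le6(\Delta+1)$, with $r=\lceil3s/4\rceil$, adding dummy identifiers if necessary. Padding a set to the next power of two shows that the resulting family $\mathcal R$ isolates at least half of every nonempty set of size at most $3(\Delta+1)$. It has $O(\Delta\log n)$ members.

**Lemma 10.** *With a common start, Attach and Exchange on $G$ each take $\tilde O(\Delta)$ rounds.*

*Proof.* For Attach$(Y,Z)$, make $\ell$ passes over $\mathcal R$, with one *slot* for each $R\in\mathcal R$. In this slot, the unattached nodes of $Y\cap R$ are the *senders*. They beep the Manchester encodings of their identifiers.

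A node of $Z$ hears a valid encoding exactly when it has a single sending neighbor. We then call it a *suitor* of that sender. Every suitor adjacent to a sender $u$ is a suitor of $u$.

Each sender now selects its suitor with the largest identifier, one bit at a time, starting from the most significant. The remaining suitors whose bit is 1 beep, and the senders repeat what they heard. A suitor whose bit is 0 withdraws if it hears the repetition. The winner becomes the sender's parent. Different senders do not interfere, by the preceding paragraph.

Each pass attaches at least half of the unattached $Y$-neighbors of every node of $Z$. So $\ell$ passes suffice.

Within one slot, no winner is adjacent to another sender, and no sender is adjacent to another winner. Replaying the slots therefore implements Exchange without collisions. ∎

**Theorem 2.** *With a common start, local broadcast can be solved deterministically in $\tilde O(\Delta M)$ rounds, and MIS in $\tilde O(\Delta)$ rounds.*

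*Proof.* Spend one round on each $R\in\mathcal R$, in which the nodes of $R$ beep. Let $L'_v$ be the set of identifiers $x$ such that $v$ recorded 1 for every $R\ni x$. Then $N[v]\subseteq L'_v$.

Moreover, $|L'_v|<3(\Delta+1)$. Otherwise, choose $S$ of size $3(\Delta+1)$ with $N[v]\subseteq S\subseteq L'_v$. Some $x\in S\setminus N[v]$ is isolated in $S$. In the corresponding round $v$ recorded 0, a contradiction.

Hash into $q$ values, where $q$ is the least power of two that is at least $6(\Delta+1)$. The tasks of $v$ are the elements $x\in L'_v$. A seed $h$ serves $x$ if $h(x)\ne h(y)$ for all other $y\in L'_v$. At least half of the seeds do so. Compute a cover of $G$ and its seed lists, using Lemmas 4 and 10.

*Local broadcast.* For each color and each position in the seed lists, use $q$ slots. Every member $u$ of a cluster of that color beeps the Manchester encoding of $(u,m_u)$ in slot $h(u)$, where $h$ is its cluster's seed at that position.

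The home cluster of $v$ contains $N[v]$. So every neighbor of $v$ is, in some slot, the only sender in $N[v]$. Collisions give invalid encodings and are ignored. This takes $O(\ell^2q(M+\ell))$ rounds.

*MIS.* Give $v$ the triple $(a,j,h(v))$. Here $a$ is the color of its core, and $h$ is the first seed of its home cluster that serves its own task $x=v$, found at position $j$.

Adjacent nodes with the same $a$ lie in the same core, so adjacent nodes have different triples. Spend one round on each of the $O(\ell^2q)$ possible triples. In its round, a node joins the set and beeps, unless it has heard a beep in an earlier one of these rounds. The result is a maximal independent set. ∎

### 6.2 A lower bound for MIS

**Theorem 3.** *Let $T\ge1$, $\Delta\ge7T$ and $n\ge8T^2$. No deterministic beeping algorithm computes an MIS in $T$ rounds on all $n$-node graphs of maximum degree at most $\Delta$. This holds even with a common start, and even if a beeping node learns whether a neighbor is beeping.*

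*Proof.* We build graphs $G_0\subseteq\dots\subseteq G_T$ and sets of *fresh* nodes $\Phi_0\supseteq\dots\supseteq\Phi_T$, maintaining the following invariant.

> $\Phi_t$ is independent in $G_t$, and adding any edges inside $\Phi_t$ changes no node's observations in rounds $1,\dots,t$.

Start with no edges and with $8T^2$ fresh nodes. Let $S$ be the set of nodes of $\Phi_t$ that beep in round $t+1$ of the execution on $G_t$.

**Case 1: $|S|<2T$.** Put $G_{t+1}=G_t$ and $\Phi_{t+1}=\Phi_t\setminus S$. No remaining fresh node beeps in round $t+1$, so the invariant is preserved.

**Case 2: $|S|\ge2T$.** Choose $2T$ nodes of $S$, call them *hubs*, and remove them from $\Phi_t$ to obtain $\Phi_{t+1}$. Make the new hubs a clique. Join every node of $\Phi_{t+1}$ to one new hub, assigning at most $4T$ nodes to each hub.

All new edges lie inside $\Phi_t$. So the first $t$ rounds are unchanged, and so is the set of nodes that beep in round $t+1$. Every remaining fresh node now has a beeping neighbor in that round. Further edges among fresh nodes therefore make no difference, and the invariant is preserved.

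A node gains at most one edge per round while it is fresh, and fewer than $6T$ edges when it becomes a hub. So all degrees are below $7T$. Also $|\Phi_T|\ge8T^2-T\cdot2T=6T^2$.

Suppose the output $I$ on $G_T$ is an MIS. It contains at most one hub from each of at most $T$ cliques. Nodes of $\Phi_T$ are adjacent only to hubs, so at most $4T^2$ of them have a neighbor in $I$. Hence at least two nodes of $\Phi_T$ belong to $I$.

Join these two nodes by an edge. By the invariant, the output is still $I$, which is no longer independent. ∎

Theorems 2 and 3 together give the bound $\tilde\Theta(\Delta)$ for $\Delta\le\sqrt n$.

## 7 Open Directions

For short messages in uncoordinated networks, the exponent of $\Delta$ is now known to lie between $1$ and $3/2$. We have not closed this gap. Our algorithm needs $w\gtrsim\sqrt\Delta$ in two places: to transmit the lists $F_v^i$, and to separate the last neighbors by thinning. An improvement along these lines would have to address both.

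It is also open whether a subquadratic bound is possible when time is counted separately for each edge, from the wake-up of its endpoints. Two further problems are to construct the code of Lemma 1 explicitly, and to determine the deterministic complexity of MIS for $\Delta>\sqrt n$.

## Appendix A. Existence of the codes

We use the following Chernoff bound [16, Theorem 4.4]. If $\xi$ is a sum of independent indicators and $z\ge6\,\mathbb E\xi$, then $\Pr[\xi\ge z]\le2^{-z}$.

### A.1 Proof of Lemma 1

Choose all $a_x(i)$ independently, with $a_x(i)$ uniform in the *segment* $\{iQ,\dots,(i+1)Q-1\}$. For a fixed set $Z$ of channels and a fixed word $\gamma$, the size $|S_\gamma\cap Z|$ is then a sum of independent indicators with mean $|Z|/Q$.

**Property (a).** First take two words with different identifiers, and condition on one of them. Their intersection has mean $w/Q\le1$, so it exceeds $\lambda$ with probability at most $2^{-\lambda}$.

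Now take two words with the same identifier $x$ and relative shift $s\ne0$. Their common channels correspond to pairs $i\ne j$ with $a_x(i)=a_x(j)+s$.

Expose $a_x(0),a_x(1),\dots$ in order. Call $i$ a *hit* if $a_x(i)=a_x(j)\pm s$ for some $j<i$. Each hit accounts for at most two common channels.

A translate of a segment meets at most two segments. So at most four values of $a_x(i)$ make $i$ a hit, whatever the earlier choices were. The number of hits is therefore dominated by a binomial variable with mean $4w/Q\le1$. It reaches $\lambda/2$ with probability at most $2^{-\lambda/2}$.

A union bound over all pairs of words shows that (a) fails with probability at most $(nP)^{-14}$.

**Property (b).** Suppose (a) holds, but (b) fails for a set $R$ of size $d\ge1$. Choose a set $Y$ of exactly $y=\lfloor\lambda d/w\rfloor+1\le2f$ words, each having at least $w/4$ channels covered as in (b).

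Let $Z=\bigcup_{\gamma\in Y}S_\gamma$. Let $R'$ consist of the words of $R$ whose identifiers do not occur in $Y$. Since identifiers in $R$ are distinct, $|R\setminus R'|\le y$.

By (a) and (1), each $\gamma\in Y$ shares at most $2y\lambda\le w/8$ channels with other words of $Y\cup(R\setminus R')$. So it has at least $w/8$ channels that are covered by $R'$ and belong to no other word of $Y$. Consequently,

$$\xi:=\sum_{\rho\in R'}|S_\rho\cap Z|\ \ge\ yw/8. \tag{2}$$

Fix $R$ and $Y$, and condition on the residues of the identifiers that occur in $Y$. Then $\xi$ is a sum of independent indicators with mean at most $dyw/Q\le yw/64$. So (2) has probability at most $2^{-yw/8}$.

Since $yw>\lambda d$ and $w\ge\lambda$, we have $yw/8\ge\lambda(d+y)/16$. The probability is therefore at most $(nP)^{-2(d+y)}$.

For each $d$, there are at most $(nP)^{d+y}$ choices of $R$ and $Y$. Summing over $d$ bounds the probability that (2) holds for some choice by $2(nP)^{-2}$. Hence (a) and (b) both hold with positive probability. ∎

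### A.2 Proof of Lemma 3

Let $\nu$ be the number of labels, and let $\mu$ be even. Put each residue into each $D_\sigma$ independently with probability $p=1/(4k)$.

Fix a timetable with label $\sigma$, and other timetables with distinct labels $\sigma_1,\dots,\sigma_{k'}$, where $k'\le k$. There are integers $s_r$ such that the $j$-th interval of the first timetable meets only intervals $j+s_r$ and $j+s_r+1$ of the $r$-th.

For each even residue $j$, consider the event

$$j\in D_\sigma\qquad\text{and}\qquad j+s_r,\ j+s_r+1\notin D_{\sigma_r}\ \text{ for all } r .$$

These $\mu/2$ events are independent. Each has probability at least $p(1-2kp)=1/(8k)$. So they all fail with probability at most $e^{-\mu/(16k)}$.

There are at most $(k+1)(\nu\mu)^{k+1}$ choices of the labels and of the residues $s_r$. Hence some $\mu=O(k^2\log(\nu k))$ makes the union bound smaller than 1.

Finally, any $\Lambda=2\mu W$ consecutive rounds contain $\mu$ consecutive whole intervals of the first timetable. One of them has the required residue. ∎

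## Appendix B. Proof of Lemma 4

**One color.** Let $S$ be the set of nodes not yet in a core. Initially every node of $S$ is *alive*, has its own identifier as its *tag*, and is the root of that tag's tree.

There are $\ell$ phases. In phase $j$, an alive node is *blue* if bit $j$ of its tag is 0, and *red* otherwise. A phase repeats the following step $4\ell^2+1$ times.

1. Attach the non-blue nodes of $H$, alive or not, to the blue nodes. Each blue node, and each node just attached, is a *relay* for that blue node's tag.
2. Attach the red nodes that are not relays to the relays. Every red node within distance 2 of a blue node now *proposes* to one tag: the tag for which it or its parent is a relay.
3. Each blue tag counts its alive holders and its proposals, along its tree and the new links. It *accepts* if the number of proposals is at least $1/(2\ell)$ times the number of holders. Otherwise it *rejects*.
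4. If a tag accepts, its proposers adopt it. Its relays and proposers join its tree below their new parents, unless they are already in the tree. If it rejects, its proposers die.

After a step, every node that proposed is blue or dead. So once a tag rejects, no red node lies within distance 2 of its holders, and it receives no more proposals in this phase.

A tag accepts at most $4\ell^2$ times in a phase, because $(1+1/(2\ell))^{4\ell^2}>n$. Hence, at the end of the phase, no red node is within distance 2 of a blue node.

By induction, after phase $j$ any two alive nodes within distance 2 agree on the first $j$ bits of their tags. Indeed, during phase $j$ a node adopts a tag only from an alive node within distance 2, so its first $j-1$ bits do not change.

After $\ell$ phases, the sets of alive nodes with a common tag are therefore at pairwise distance at least 3. They are the cores of this color. A core is named by its color and its tag.

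In one phase, a blue tag kills fewer than $1/(2\ell)$ times as many nodes as it finally has holders. So at most $|S|/(2\ell)$ nodes die per phase, and at least half of $S$ survives. Thus $\ell$ colors suffice.

**Cost.** There are $O(\ell^4)$ steps in total. In each step, a tree grows in depth by at most 2, and a node joins at most one tree.

Every tree edge comes from a call of Attach. One Exchange for each earlier call therefore moves information one level up or down in all trees simultaneously. Consequently, sums can be collected at the roots, and decisions sent back, with polylogarithmically many operations.

One more call of Attach for each color joins the other members of each cluster to its core.

**Seeds.** Each root fixes a seed one bit at a time. For each value of the next bit, every core node counts the pairs consisting of one of its unserved tasks and a completion of the seed that serves this task. The counts are summed along the tree, and the root chooses the value with the larger sum.

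The average number of served tasks, taken over the remaining completions, never decreases. So the resulting seed serves at least half of the core's unserved tasks. After $O(\ell)$ repetitions, none remains. The root then sends the list to all members of the cluster. ∎
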